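# Lavaurs limits in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Lavaurs theorem for germs of $\mathbb C^d$ tangent to the identity, of any order, along any characteristic direction whose directors have positive real part. No invariant curve, analytic or formal, is assumed. In Fatou coordinates every limit is polynomial, and convergence is decided by a finite jet along one orbit. For $d=2$ and a director of real part greater than $1$, one orbit decides convergence, and the limits are exactly the maps $(X+\sigma,\lambda Y+\tau)$. The threshold $1$ is sharp. We also prove full convergence for all of Bianchi's families.

## 1. Introduction

### Previous results

Lavaurs [L] proved that if $f_\varepsilon(x)=x+x^2+\varepsilon^2$ and $N_n-\pi/\varepsilon_n\to\sigma$, then $f_{\varepsilon_n}^{N_n}$ converges on the parabolic basin. In Fatou coordinates the limit is $X\mapsto X+\sigma$. Bedford, Smillie and Ueda [BSU] treated semi-parabolic points.

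Consider now a germ of $\mathbb C^2$ tangent to the identity, whose quadratic part has a non-degenerate characteristic direction with director $\beta$. Hakim [H] showed that there is an open parabolic basin when $\operatorname{Re}\beta>0$. The best Lavaurs theorems I know in this setting are the following two.

* **Bianchi** [B, Theorem 1.4] considers, for real $\rho=\beta+1>1$, the families
$$F_\varepsilon(x,y)=\Big(x+(x^2+\varepsilon^2)\big(1+(a+1)x+a'y+O_2(x,y)+O(\varepsilon^2)\big),\ y\big(1+\rho x+O_2(x,y)+O(\varepsilon^2)\big)\Big).\tag{1.1}$$
He proves that a subsequence of $F_{\varepsilon_n}^{N_n}$ converges near each compact subset of the basin in $\{y=0\}$, and identifies one coordinate of the limit. He remarks that experiments suggest convergence without extraction.

* **Astorg, López-Hernanz and Raissy** [ALR, Theorems 1–3] assume $\operatorname{Re}\beta>2$, a formal invariant curve, and a holomorphic family preserving that curve to order $\lfloor\operatorname{Re}\beta\rfloor+2$. They prove convergence on the whole basin to maps $(X+\sigma,e^{\pi q}Y)$. As they note, this does not cover all of Bianchi's range. They deduce discontinuity results for Julia sets in $\mathbb P^2$ when the degree exceeds $\operatorname{Re}\beta+1$.

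### Setting

Let $d\ge2$, $k\ge1$, and
$$F(z)=z+Q(z)+O(|z|^{k+2}),\qquad z\in\mathbb C^d,$$
with $Q$ homogeneous of degree $k+1$. Fix a ball $\mathcal U$ centred at $0$ with $\|DF-I\|\le1/4$ on $4\mathcal U$. We write $F_n\to F$ for uniform convergence of holomorphic maps on $4\mathcal U$. A forward or backward iterate is regarded as defined only while the orbit stays in $\mathcal U$.

Fix nonzero vectors with $Q(v^\iota)=-v^\iota/k$ and $Q(v^o)=v^o/k$, and put
$$M^\iota=-DQ(v^\iota)-I/k,\qquad M^o=DQ(v^o)-I/k.$$
In both cases $Mv=v$. The other eigenvalues $\beta_2,\dots,\beta_d$ of $M$ are the *directors*. **We assume throughout that they have positive real part.** The *weights* are $w=(1,\operatorname{Re}\beta_2,\dots,\operatorname{Re}\beta_d)$, and the monomial $Z^\alpha$ has *weighted degree* $w\cdot\alpha$.

If $v^o=\omega v^\iota$, then $\omega^k=-1$ and $M^o=M^\iota$. The choice $v^o=e^{i\pi/k}v^\iota$ is always available.

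The basins are
$$\mathcal B^\iota=\{z: j^{1/k}F^j(z)\to v^\iota\},\qquad \mathcal B^o=\{z:j^{1/k}F^{-j}(z)\to v^o\}.$$
An *incoming Fatou coordinate* is an injective holomorphic map $\Phi^\iota:\mathcal B^\iota\to\mathbb C^d$ with $\Phi^\iota\circ F=\Phi^\iota+e_1$, whose image contains $K+le_1$ for every compact $K$ and all large $l$. For an outgoing coordinate $\Phi^o$, replace $F,e_1$ by $F^{-1},-e_1$. We write their values as $(X,Y)\in\mathbb C\times\mathbb C^{d-1}$.

**Definition.** A *Lavaurs sequence* $(F_n,N_n)$ consists of maps $F_n\to F$ and integers $N_n$ such that, for some positive $\varepsilon_n\to0$:

* **(L1)** $\varepsilon_n^{-k-1}(F_n(\varepsilon_nz)-\varepsilon_nz)$ converges locally uniformly to a vector field $V$, necessarily $Q$ plus terms of lower degree;
* **(L2)** $N_n\varepsilon_n^k\to S\in(0,\infty)$, and $V$ has a trajectory $\gamma:(0,S)\to\mathbb C^d$ with $s^{1/k}\gamma(s)\to v^\iota$ and $s^{1/k}\gamma(S-s)\to v^o$ as $s\to0$.

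A *passage* is a sequence $p_n\to p\in\mathcal B^\iota$ such that $q_n=F_n^{N_n}(p_n)$ is defined and tends to some $q\in\mathcal B^o$.

An entire map $L:\mathbb C^d\to\mathbb C^d$ is the *Lavaurs limit* of the sequence if, for every compact $K\subset\mathcal B^\iota$ and some $l$,
$$F_n^{N_n-l}\longrightarrow(\Phi^o)^{-1}(L\circ\Phi^\iota-le_1)\quad\text{uniformly on }K.\tag{1.2}$$
Then (1.2) holds for every $l$ for which its right side is defined on $K$.

Conditions (L1) and (L2) concern only the leading order of the perturbation. The sequences in [B] and [ALR] satisfy them with scale $|\varepsilon_n|$ and $\gamma(s)=(-\cot s,0)$.

For globally defined maps, $(\Phi^o)^{-1}$ extends by the functional equation to a map $\Psi^o$ on $\mathbb C^d$. Then (1.2) says that $F_n^{N_n}\to\Psi^o\circ L\circ\Phi^\iota$ on the whole global basin.

### New results

Put $\mu=\lfloor\max_i w_i^o/\min_{i\ge2}w_i^\iota\rfloor$.

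**Theorem A.** *There are Fatou coordinates $\Phi^\iota,\Phi^o$, independent of the perturbation, such that the following holds for every Lavaurs sequence with a passage $(p_n)$.*

1. *The sequence has a Lavaurs limit if and only if the $\mu$-jets of $F_n^{N_n}$ at $p_n$ converge. If these jets are bounded, a subsequence has a Lavaurs limit.*
2. *Every Lavaurs limit has the form $L(X,Y)=(X+g_1(Y),g_2(Y),\dots,g_d(Y))$, where $g_i$ is a polynomial of $w^\iota$-weighted degree at most $w_i^o$.*
3. *If $v^o\in\mathbb Cv^\iota$, then $L$ is a polynomial automorphism.*

By (1.2), a passage (after shifting $N_n$ by a constant) is also necessary for a Lavaurs limit to exist.

**Theorem B.** *Let $d=2$ and $v^o\in\mathbb Cv^\iota$, and suppose that the director satisfies $\operatorname{Re}\beta>1$.*

1. *Every Lavaurs sequence with a passage has a Lavaurs limit, of the form $(X+\sigma,\lambda Y+\tau)$ with $\lambda\ne0$.*
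2. *For $v^o=e^{i\pi/k}v^\iota$, every such map is the limit of a Lavaurs sequence $F_n=A_n\circ F$, with $A_n\to\mathrm{id}$ affine.*

*For every $\beta$ with $0<\operatorname{Re}\beta\le1$, there is a germ for which (1) fails.*

The next theorem gives an explicit limit, with no hypothesis on orbits. Take $k=1$, $z=(x,y)\in\mathbb C\times\mathbb C^{d-1}$ and $v^o=-v^\iota=e_1$. Let $a\in\mathbb C$, $b\in\mathbb C^{d-1}$, $\nu\in\{1,2\}$, and let $A,B$ be commuting matrices. Suppose that the eigenvalues of $A$ have real parts in an open interval $(\rho_-,\rho_+)$ with
$$\rho_+<\min(\rho_-+1,\,2\rho_--1),\qquad \rho_-+\nu>3.\tag{1.3}$$

**Theorem C.** *Let $N_n\to\infty$ and $N_n-\pi/\varepsilon_n\to\sigma$, with $\varepsilon_n\in\mathbb C$. Write $\varepsilon=\varepsilon_n$ and $r=|x|+|\varepsilon|$. Suppose that $F_n\to F$ and that $(x_1,y_1)=F_n(x,y)$ satisfies, uniformly for $|y|\le r$ and $r$ small,*
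$$\begin{aligned}x_1&=x+(x^2+\varepsilon^2)(1+(a+1)x)+O(r^4+r^\nu|y|),\\ y_1&=y+(xA+\varepsilon B)y+\varepsilon^{A+I}b+O(r^2|y|+|y|^2+r^{\rho_++1}).\end{aligned}\tag{1.4}$$
*Put $W^\iota=(-1/x-a\log(-x),(-x)^{-A}y)$ and $W^o=(-1/x-a\log x,\,x^{-A}y)$. Then*
$$\Phi^\iota=\lim_l\,(W^\iota\circ F^l-le_1),\qquad\Phi^o=\lim_l\,(W^o\circ F^{-l}+le_1)$$
*are Fatou coordinates. In these coordinates (1.2) holds with*
$$L(X,Y)=\Big(X+\sigma,\ e^{\pi B}Y+\int_0^\pi e^{(\pi-s)B}(\sin s)^Ab\,ds\Big).$$

For $d=2$ and $A=\beta+1$, condition (1.3) can be met when $\operatorname{Re}\beta>0$ if $\nu=2$, and when $\operatorname{Re}\beta>1$ if $\nu=1$.

* The case $\nu=2$, $B=b=0$ contains (1.1). So in Bianchi's theorem **the full sequence converges on the whole basin, with limit $(X+\sigma,Y)$**, even for complex $\rho$ with $\operatorname{Re}\rho>1$.
* The case $\nu=1$, $b=0$ contains the families of [ALR, Theorem 3], after multiplying $x$ and $\varepsilon$ by their $a_\varepsilon(0)$. It lowers their threshold from $2$ to $1$.

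For an endomorphism of $\mathbb P^d$, let $\mathcal J_1$ be the complement of the Fatou set and $\mathcal J_d$ the support of the equilibrium measure.

**Corollary D.** *Let $F$ be an endomorphism of $\mathbb P^d$ of degree at least $2$ which, in an affine chart, is as in the Setting, with any $k$ and $v^o=e^{i\pi/k}v^\iota$. For every $p\in\mathcal B^\iota$ there are automorphisms $A_n\to\mathrm{id}$ with $\operatorname{dist}(p,\mathcal J_1(A_n\circ F))\to0$. If $\mathcal B^o$ meets $\mathcal J_d(F)$, one can arrange $p\in\mathcal J_d(A_n\circ F)$. Thus $\mathcal J_1$ is always discontinuous at $F$, and so is $\mathcal J_d$ in the second case.*

Outside the range of Theorem B, I do not determine exactly which polynomial maps occur for a given germ.

**Method.** We group the iterates into blocks of length $2^j$ and rescale. This turns the parabolic dynamics into a sequence of uniform contractions, to which non-stationary normal forms apply. That theory is due to Guysinsky and Katok [GK]; see also [BDM, KS]. We prove the version we need. Comparing a perturbation with a polynomial vector field is classical in one variable; see [O]. The proof of Theorem C follows the approximate Fatou coordinate strategy of [L, BSU, B, ALR].

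## 2. A normal form for sequences of contractions

Let $M$ have eigenvalues with real parts $w_1,\dots,w_d>0$, and let $w_-$ and $w_+$ be the smallest and largest of these. In coordinates adapted to the generalized eigenspaces, put $\delta_t(z)=(t^{w_i}z_i)_i$.

Call a polynomial map *graded* if it commutes with all $\delta_t$. Its degree is then at most $w_+/w_-$. If its linear part is invertible, its local inverse also commutes with $\delta_t$, so it is an automorphism with graded inverse.

**Lemma 1.** *Let $R$ be a germ with $R(v)=v$ and $DR(v)=2^{-M}$, and let $0<\kappa<1$. For a suitable norm there are balls $\Omega$ centred at $v$ and $\mathbb B$ centred at $0$, and $\theta<1$, such that the following holds for small $\eta$.*

*Let $(f_j)_{j\in\mathbb Z}$ be holomorphic with $|f_j-R|\le\eta$ on the concentric ball $2\Omega$. Then the $f_j$ are $\theta$-contractions of $\overline\Omega$ into $\Omega$, with a unique full orbit $a_j=v+O(\eta)$. There are uniformly bounded injective holomorphic maps $H_j:\Omega\to\mathbb C^d$ and graded automorphisms $P_j$ such that:*

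* *(a) $H_{j+1}f_j=P_jH_j$, $H_j(a_j)=0$, $DH_j(a_j)=I+O(\eta)$, and $H_j(\frac12\Omega)\supset\mathbb B$;*
* *(b) $P_{j+l-1}\cdots P_j=\delta_{2^{-l}}\circ U$, where $U^{\pm1}$ have coefficients $O(2^{\kappa l})$;*
* *(c) $H_j$ and $P_j$ depend continuously on $(f_i)$, for termwise locally uniform convergence.*

*All constants are independent of the sequence.*

*Proof.* Put $\Lambda=2^{-M}$ and $\theta=2^{-w_-/2}$. Choose $m$ with $\theta^{m+1}2^{w_++1}<1$. Choose $\kappa'>0$ with $(m+1)\kappa'$ smaller than $\kappa$, than $w_-/2$, and than every nonzero $|w\cdot\alpha-w_i|$ with $|\alpha|\le m$. Take a Hermitian norm for which the weight spaces are orthogonal and $\|(\delta_2\Lambda)^{\pm1}\|<2^{\kappa'}$. Then $\|\Lambda\|<\theta$. For small $\Omega$ and $\eta$ the $f_j$ are injective $\theta$-contractions, which gives $(a_j)$. Translate each $a_j$ to $0$.

*The homological equation.* Let $\Lambda_j$ be graded linear maps close to $\Lambda$. Consider the space spanned by the monomial maps $z^\alpha e_i$ of a fixed degree at most $m$ and a fixed *defect* $e=w\cdot\alpha-w_i$. On this space, $h\mapsto\Lambda_j^{-1}h\Lambda_j$ is $2^{-e}$ times an operator which, together with its inverse, has norm at most $2^{(m+1)\kappa'}$. For $e\ne0$ it is therefore uniformly contracting or uniformly expanding. So for bounded $(g_j)$ the equation
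$$h_{j+1}\circ\Lambda_j-\Lambda_j\circ h_j=g_j\tag{2.1}$$
has a unique bounded solution, given by a geometrically convergent series.

*Degree one.* Write $Df_j(0)=\Lambda+E_j$. We seek $h_j$, off-diagonal with respect to the weight spaces, such that $(I+h_{j+1})(\Lambda+E_j)=\Lambda_j(I+h_j)$ with $\Lambda_j$ block diagonal. This means
$$\Lambda_j=\Lambda+\operatorname{diag}((I+h_{j+1})E_j),\qquad h_{j+1}\Lambda-\Lambda h_j=(\Lambda_j-\Lambda)h_j-\operatorname{off}((I+h_{j+1})E_j).$$
On the unit ball of $\ell^\infty$, the last right side has size and Lipschitz constant $O(\eta)$. By (2.1) for the constant sequence $\Lambda$ and the contraction principle, there is a unique solution in that ball, and it is $O(\eta)$.

*Higher degrees.* In degrees $2,\dots,m$ successively, use (2.1) to remove all terms of nonzero defect. We obtain graded automorphisms $P_j$ and polynomials $\tilde H_j$, with bounded coefficients, such that $\tilde H_{j+1}f_j-P_j\tilde H_j=O(|z|^{m+1})$.

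*Proof of (b).* Pull-back by $(\delta_2P_j)^{\pm1}$ acts on the polynomials of pure weight $w_i$. It is block triangular with respect to ordinary degree. The blocks are bounded, and the diagonal ones have norm at most $2^{m\kappa'}$. A product of $l$ such operators has norm $O(l^m2^{m\kappa'l})=O(2^{\kappa l})$.

*Convergence.* Put
$$H_j=\lim_{l\to\infty}(P_{j+l-1}\cdots P_j)^{-1}\,\tilde H_{j+l}\,f_{j+l-1}\cdots f_j.$$
By (b), consecutive terms differ by $O((2^{w_++\kappa}\theta^{m+1})^l)$ on $\Omega$. So the limit exists and is uniformly bounded. It satisfies (a), using the inverse function theorem for the last inclusion. The $H_j$ are injective on a uniform neighbourhood of $a_j$, hence on $\Omega$ by the functional equation.

Finally, $a_j$ and the solution in degree one depend continuously on $(f_i)$, by uniqueness and a diagonal argument. Everything else is given by uniformly convergent series. This proves (c). ∎

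## 3. Dyadic blocks and Fatou coordinates

Write $\phi_W^t$ for the flow of a vector field $W$. We use the standard error bound for Euler's method. If $g=\mathrm{id}+h(W+E)$ with $|E|\le e$ near a compact family of trajectories, then $g^m=\phi_W^{mh}+O(h+e)$ there, for bounded $mh$ and small $h+e$.

Drop the superscript $\iota$ and choose the adapted coordinates so that $v=e_1$. Let $(F_n)$ satisfy (L1). Put $F_\infty=F$ and $\varepsilon_\infty=0$; the index $\infty$ is usually omitted. Let $Q_n$ be the part of $F_n$ of degree $k+1$. For $m\le k$, the part of $F_n-\mathrm{id}$ of degree $m$ is $O(\varepsilon_n^{k+1-m})$. Hence, for bounded $z$ and small $r\ge\varepsilon_n$,
$$r^{-1}F_n(rz)=z+r^k\big(Q_n(z)+O(r)+O(\varepsilon_n/r)\big).\tag{3.1}$$
For large $n$, the constant in $O(r)$ depends only on $F$. Put
$$r_j=2^{-j/k},\qquad f_{j,n}(z)=r_{j+1}^{-1}F_n^{2^j}(r_jz),\qquad R_n=2^{1/k}\phi^1_{Q_n}.$$

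We have $\phi_Q^t(v)=(1+t)^{-1/k}v$, and the variational equation along this trajectory has matrix $DQ(v)/(1+t)$. So $R(v)=v$ and $DR(v)=2^{-M}$. Apply Lemma 1 with a small $\kappa$. All smallness conditions on $\kappa$ below depend only on $w^\iota$ and $w^o$.

By (3.1) and Euler's bound,
$$f_{j,n}=R_n+O(r_j)+O(\varepsilon_n/r_j)\quad\text{on }2\Omega.\tag{3.2}$$
Choose $j_0$ large, depending only on $F$, and $\bar s>0$ small. Let $J=J_n$ be the largest integer with $2^J\varepsilon_n^k\le\bar s$, and put $J_\infty=\infty$. For large $n$ we have $|f_{j,n}-R|\le\eta$ when $j_0\le j<J$. Replace $f_{j,n}$ by $R$ for all other $j$. Lemma 1 gives maps $H_{j,n}$ and
$$\Pi_{j,n}:=P_{j-1,n}\cdots P_{j_0,n}=\delta_t\circ U_{j,n},\qquad t=2^{j_0-j},\tag{3.3}$$
where $U_{j,n}^{\pm1}$ have coefficients $O(t^{-\kappa})$.

By (3.2), the orbits of $(f_j)$ in $\Omega$ converge uniformly to $v$. Applying Euler's bound between dyadic times, we see that $r_j\Omega\subset\mathcal B$, and that $\mathcal B$ is the increasing union of the open sets $F^{-2^j}(r_j\Omega)$. The convergence defining $\mathcal B$ is locally uniform.

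On a compact subset of $\mathcal B$, for large $j$ and then large $n$, define
$$\chi_n(z)=\Pi_{j,n}^{-1}H_{j,n}\big(r_j^{-1}F_n^{2^j}(z)\big).\tag{3.4}$$
By Lemma 1(a), this does not change when $j$ increases up to $J_n$. The map $\chi=\chi_\infty$ is injective on $\mathcal B$. By Lemma 1(c), $\chi_n\to\chi$ locally uniformly.

**Proposition 2.** *There is a polynomial automorphism $\Gamma$ such that the $i$-th components of $\Gamma^{\pm1}$ have weighted degree at most $w_i$, and $\Phi=\Gamma\circ\chi$ is a Fatou coordinate. Moreover,*
$$\Phi(r_j\zeta)=\Gamma\,\Pi_j^{-1}H_j(\zeta)+2^je_1\qquad(\zeta\in\Omega,\ j\ge j_0).\tag{3.5}$$

*Proof.* Put $\hat F_j(z)=r_j^{-1}F(r_jz)=z+2^{-j}(Q(z)+o(1))$. On $\mathbb B$ we have $E_j:=H_j\hat F_jH_j^{-1}=\mathrm{id}+O(2^{-j})$. Since $f_j\hat F_j=\hat F_{j+1}f_j$, the maps $\Pi_j^{-1}E_j\Pi_j$ agree on each compact set for large $j$. They define an entire map $T$. From (3.4),
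$$\chi\circ F=T\circ\chi,\qquad \chi(r_j\zeta)=T^{2^j}\Pi_j^{-1}H_j(\zeta).\tag{3.6}$$

*Step 1: $T$ is unipotent.* By (3.3), $Z_i\circ T-Z_i=O(t^{1-w_i-\kappa})$ on $\Pi_j^{-1}(\mathbb B)$. For large $j$ this domain contains the polydisc $\{|Z_l|\le t^{-(1-2\kappa/w_-)w_l}\}$. By Cauchy's estimates, the coefficient of $Z^\alpha$ in $Z_i\circ T-Z_i$ is
$$O\big(t^{\,1-w_i-\kappa+(1-2\kappa/w_-)\,w\cdot\alpha}\big).$$
The numbers $w\cdot\alpha$ form a closed discrete set. For small $\kappa$, letting $j\to\infty$ shows that this coefficient vanishes whenever $w\cdot\alpha>w_i-1$. So the operator $\Delta\varphi=\varphi\circ T-\varphi$ maps polynomials to polynomials and lowers weighted degree by at least $1$.

*Step 2: a time coordinate.* Fix a large $j$. The polynomial $Z_1\circ\Pi_j$ has weight $1$, so $\Delta(Z_1\circ\Pi_j)$ is constant. It equals the first coordinate of
$$E_j(0)=2^{-j}\big(-e_1/k+O(\eta)+o(1)\big),$$
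which is nonzero. After a graded change of variables, we may therefore assume that $X=Z_1$ satisfies $X\circ T=X+1$.

*Step 3: straightening.* Define $T^s$ for $s\in\mathbb C$ by the finite sums $Z_i\circ T^s=\sum_l\binom sl\Delta^lZ_i$. The polynomial identity $T^{s+s'}=T^sT^{s'}$ holds for positive integers, hence for all $s,s'$. So $(X,Y)\mapsto T^X(0,Y)$ conjugates translation by $e_1$ to $T$. Its inverse $\Gamma$ is given by $X=Z_1$ and $(0,Y)=T^{-Z_1}(Z)$. Both maps satisfy the degree bounds, by Step 1.

Now (3.6) gives $\Phi\circ F=\Phi+e_1$ and (3.5). The sets $\Pi_j^{-1}(\mathbb B)$ eventually contain any compact set. So (3.5) and the forward invariance of $\mathcal B$ give the required property of the image. ∎

The inverses $F_n^{-1}$ satisfy (L1) and (3.1) with $-V$ and $-Q_n$. We apply the same construction to them at $v^o$, with the same $j_0$ and $J$, and change the sign of $\Gamma$. This gives $\Phi^o=\Gamma^o\chi^o$, which satisfies (3.5) with $-2^je_1$. These are the coordinates in Theorems A and B.

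## 4. Proof of Theorem A

Fix a Lavaurs sequence. Take $\bar s<S/2$ so small that $s^{1/k}\gamma(s)\in\frac12\Omega^\iota$ and $s^{1/k}\gamma(S-s)\in\frac12\Omega^o$ for $s\le\bar s$. Pass to a subsequence along which $2^J\varepsilon_n^k\to s_0>0$, and put $s_i=2^{-i}s_0$.

For fixed $i\ge1$, Euler's bound gives
$$f^\iota_{J-i,n}\to\hat f_i,\qquad\hat f_i(z)=s_{i-1}^{1/k}\phi_V^{s_i}(s_i^{-1/k}z).$$
The $\hat f_i$ are $\theta$-contractions of $\overline{\Omega^\iota}$. So there is a unique sequence $(b_i)_{i\ge0}$ in this ball with $\hat f_i(b_i)=b_{i-1}$. If $(\zeta_{j,n})_j$ is any orbit of $(f^\iota_{j,n})_j$ in $\Omega^\iota$ starting at a fixed index, contraction gives
$$\zeta_{J-i,n}\to b_i\qquad(n\to\infty).\tag{4.1}$$
So far only (L1) has been used. By (L2) and uniqueness, $b_i=s_i^{1/k}\gamma(s_i)$.

Near $b_0$, the maps $\tilde G_n(z)=r_J^{-1}F_n^{N_n-2^{J+1}}(r_Jz)$ converge to $s_0^{1/k}\phi_V^{S-2s_0}(s_0^{-1/k}z)$. This limit sends $b_0$ into $\frac12\Omega^o$. The maps $(H^\iota_{J,n})^{-1}$ are uniformly bounded on $\mathbb B$, and their values at $0$ tend to $b_0$ by (4.1). Therefore
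$$G_n=H^o_{J,n}\,\tilde G_n\,(H^\iota_{J,n})^{-1}$$
is defined and uniformly bounded on a fixed ball about $0$. Put
$$\Theta_n=(\Pi^o_{J,n})^{-1}G_n\Pi^\iota_{J,n}.$$
This map is defined on any given compact subset of $\mathbb C^d$ for large $n$. By (3.4), on compact subsets of $\mathcal B^\iota$,
$$H^o_{J,n}\big(r_J^{-1}F_n^{N_n-2^J}(z)\big)=\Pi^o_{J,n}\Theta_n\chi_n^\iota(z).\tag{4.2}$$

Let $\mathcal S$ be the finite-dimensional space of polynomial maps whose $i$-th component has $w^\iota$-weighted degree at most $w_i^o$. Let $g_0>0$ be the smallest positive value of $w^\iota\cdot\alpha-w_i^o$. Write $t=2^{j_0-J}\to0$ and $U_n=U^o_{J,n}$.

**Lemma 3.** *There are $S_n\in\mathcal S$, possibly unbounded, with $U_n\circ\Theta_n=S_n+O(t^{g_0/2})$ locally uniformly.*

*Proof.* We have $U_n\Theta_n=(\delta^o_t)^{-1}G_n\Pi^\iota_{J,n}$. The Taylor monomials of $G_n$ that belong to $\mathcal S$ contribute an element $S_n$ of $\mathcal S$.

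Put $u=t^{1-2\kappa/w^\iota_-}$. By (3.3), the $l$-th coordinate of $\Pi^\iota_{J,n}$ is $o(u^{w_l^\iota})$ on compact sets. By Cauchy's estimates, the remaining monomials contribute $O(t^{-w_i^o}u^{w_i^o+g_0})$ to the $i$-th component. This is $O(t^{g_0/2})$ for small $\kappa$. ∎

**Lemma 4.** *If $\Theta_n\to\Theta$ locally uniformly on $\mathbb C^d$, then $L=\Gamma^o\Theta(\Gamma^\iota)^{-1}$ is the Lavaurs limit.*

*Proof.* Let $K\subset\mathcal B^\iota$ be compact. Fix $j$ with $\Pi_j^o\Theta\chi^\iota(K)\subset\frac12\mathbb B$. For large $n$ and $z\in K$, the point
$$\zeta_n=(H^o_{j,n})^{-1}\Pi^o_{j,n}\Theta_n\chi_n^\iota(z)\in\Omega^o$$
is defined. The image of $f^o_{J-1,n}\cdots f^o_{j,n}(\zeta_n)$ under $H^o_{J,n}$ is the right side of (4.2). By injectivity, $F_n^{N_n-2^j}(z)=r_j\zeta_n$. Let $n\to\infty$ and use the outgoing form of (3.5). This gives (1.2) with $l=2^j$. ∎

**Lemma 5.** *Suppose that $v^o\in\mathbb Cv^\iota$. Put $\mathcal I(s)=\int_s^{S-s}\operatorname{div}V(\gamma(s'))\,ds'$. For any passage, along the full sequence,*
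$$\det DF_n^{N_n}(p_n)\to c(p,q)\lim_{s\to0}e^{\mathcal I(s)}.$$
*Both factors are finite and nonzero, and $c(p,q)$ depends only on $F,p,q$.*

*Proof.* First work along a subsequence as above. Write $v^o=\omega v^\iota$. Since $-Q_n(\omega z)=\omega Q_n(z)$, multiplication by $\omega$ conjugates $R_n^\iota$ to $R_n^o$. These two maps therefore have the same Jacobian $d_n$ at their attracting fixed points $v_n$ and $\omega v_n$.

Let $\zeta_j=r_j^{-1}F_n^{2^j}(p_n)$, which lies in $\Omega^\iota$ from a fixed index up to $J$. By (3.2),
$$|\zeta_{j+1}-v_n|\le\theta|\zeta_j-v_n|+O(2^{-j/k}+2^{-(J-j)/k}).$$
Hence, for some $\vartheta<1$, we have $|\zeta_j-v_n|=O(\vartheta^j+\vartheta^{J-j})$ and
$$\det Df^\iota_{j,n}(\zeta_j)=d_n\big(1+O(\vartheta^j+\vartheta^{J-j})\big).$$
The same holds for the backward orbit of $q_n$. In the chain rule, the powers of $d_n$ and the scaling factors from the two sides cancel. So for fixed large $i,j$,
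$$\det DF_n^{N_n}(p_n)=\frac{\det DF_n^{2^j}(p_n)}{\det DF_n^{-2^j}(q_n)}\ \det DF_n^{N_n-2^{J-i+1}}\!\big(F_n^{2^{J-i}}p_n\big)\ e^{O(\vartheta^i+\vartheta^j)}.$$

As $n\to\infty$, the first factor tends to a number $c_j\ne0$ depending only on $F,p,q$. The second tends to $e^{\mathcal I(s_i)}$, by (4.1), Euler's bound and Liouville's formula. Letting $i,j\to\infty$ independently shows that $c_j$ and $e^{\mathcal I(s_i)}$ have finite nonzero limits, and that the Jacobian tends to their product.

Finally, $\operatorname{div}Q(v^o)=-\operatorname{div}Q(v^\iota)$, so $\mathcal I'(s)=o(1/s)$. Convergence along $(s_i)$ therefore implies convergence as $s\to0$. In particular the limit does not depend on the subsequence. ∎

**Proof of Theorem A.** Put $\ell=\lfloor\max_iw_i^o\rfloor$. Replacing $N_n$ by $N_n-\ell$ does not affect the assertions. So we may assume $F^i(q)\in\mathcal B^o$ for $0\le i\le\ell$.

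By (3.4) and (4.2), we have the equality of germs
$$\chi_n^o\circ F_n^{N_n}=\Theta_n\circ\chi_n^\iota\quad\text{at }F_n^i(p_n),\qquad0\le i\le\ell.\tag{4.3}$$
Put $Z_n^i=\chi_n^\iota(F_n^ip_n)$ and $Z^i=\lim_n Z_n^i=(\Gamma^\iota)^{-1}(\Phi^\iota(p)+ie_1)$.

An element of $\mathcal S$ is determined by its $\mu$-jets at $Z^0,\dots,Z^\ell$. Indeed, its composition with $(\Gamma^\iota)^{-1}$ lies in $\mathcal S$, so it has degree at most $\ell$ in $X$ and at most $\mu$ in $Y$. The $\ell+1$ points $\Gamma^\iota(Z^i)$ have the same $Y$ and distinct $X$, so interpolation applies. Since $\mathcal S$ is finite-dimensional, the jets at the points $Z_n^i$ control the norm on $\mathcal S$, uniformly for large $n$.

Suppose that the $\mu$-jets of $F_n^{N_n}$ at $p_n$ are bounded. Since $F_n^{N_n}$ commutes with $F_n$, they are also bounded at $F_n^i(p_n)$. By (4.3), the $\mu$-jets of $\Theta_n$ at $Z_n^i$ are bounded. Lemma 3 and (3.3) then give $\|S_n\|=O(t^{-\kappa})$.

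Let $m$ bound the degrees of graded maps. The Lipschitz constant of $U_n^{-1}$ on a ball of radius $O(t^{-\kappa})$ is $O(t^{-m\kappa})$. Hence, for small $\kappa$,
$$\Theta_n=U_n^{-1}\circ S_n+O(t^{g_0/2-m\kappa})=U_n^{-1}\circ S_n+o(1).$$
Now $U_n^{-1}S_n$ lies in $\mathcal S$ and has bounded jets at the $Z_n^i$, so it is bounded. A subsequence of $\Theta_n$ therefore converges to an element of $\mathcal S$. By Lemma 4, that subsequence has a Lavaurs limit $L\in\mathcal S$.

The identity $F_n^{N_n-l-1}\circ F_n=F_n^{N_n-l}$ gives $L(Z+e_1)=L(Z)+e_1$. So the polynomial $L-Xe_1$ is periodic in $X$, hence independent of $X$. This is the form in (2).

In particular $L-Xe_1$ has degree at most $\mu$, so $L$ is determined by its $\mu$-jet at $\Phi^\iota(p)$. If the jets at $p_n$ converge, all subsequential limits coincide, and the full sequence has a Lavaurs limit. Conversely, (1.2) and the passage imply that $F_n^{N_n}$ converges near $p$, so its jets converge. This proves (1) and (2).

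For (3), the incoming and outgoing weights agree. Order the variables by weight. Then $L$ is block triangular, and each block is a constant linear map plus a polynomial in the variables of smaller weight. By Lemma 5, $\det DL\ne0$. So these linear maps are invertible, and $L$ is an automorphism. ∎

## 5. Proofs of Theorem B and Corollary D

### Proof of Theorem B(1)

Keep the notation above, with weights $(1,w)$, $w=\operatorname{Re}\beta>1$, and $\ell=\lfloor w\rfloor\ge1$. By (4.3), $\Theta_n(Z_n^i)\to\chi^o(F^iq)$.

The first components of $\Gamma^\iota$ and $\Gamma^o$ are affine functions of $Z_1$. So the points $Z^i$ have distinct first coordinates, and so do the points $\chi^o(F^iq)$.

The graded map $U_n$ has the form $(u_nZ_1,\ u_n'Z_2+u_n''Z_1^w)$, with $u_n''=0$ unless $w$ is an integer. The numbers $1/u_n$, $1/u_n'$ and $u_n''$ are $O(t^{-\kappa})$. By Lemma 3, the first component of $\Theta_n$ is
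$$\alpha_nZ_1+\sigma_n+O(t^{g_0/2-\kappa}).$$
Evaluating at $Z_n^0$ and $Z_n^1$ shows that $\sigma_n$ converges and that $\alpha_n$ has a nonzero limit.

Substituting this into the second component of Lemma 3, we find that the second component of $\Theta_n$ is
$$\lambda_nZ_2+\pi_n(Z_1)+O(t^{g_0/2-3\kappa}),\qquad\deg\pi_n\le\ell.$$
Interpolation at the $Z_n^i$ gives $\|\pi_n\|=O(1+|\lambda_n|)$. Consequently
$$\det D\Theta_n(Z_n^0)=\alpha_n\lambda_n+o(1+|\lambda_n|).$$
The left side is bounded, by Lemma 5 and (4.3). So $\lambda_n$ and $\pi_n$ are bounded.

By Lemma 4, every subsequence has a further subsequence with a Lavaurs limit. By Theorem A and $w>1$, that limit is $(X+\sigma,\lambda Y+\tau)$ with $\lambda\neq0$. Such a map is determined by its value and its Jacobian at $\Phi^\iota(p)$. These are fixed by the passage and Lemma 5. So the full sequence converges. ∎

### Constructing passages

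We use the classical formula [DLMF, 5.12.6]: for $\operatorname{Re}a>-1$,
$$\int_0^\pi(\sin s)^ae^{ibs}\,ds=\frac{\pi e^{i\pi b/2}\,\Gamma(a+1)}{2^a\,\Gamma(1+\frac{a+b}2)\,\Gamma(1+\frac{a-b}2)},\tag{5.1}$$
where $\Gamma$ is now Euler's function. The next lemma holds for all $d$ and $k$, and all directors of positive real part.

**Lemma 6.** *Let $v^o=e^{i\pi/k}v^\iota$, $p\in\mathcal B^\iota$ and $q\in\mathcal B^o$. Let $\Xi$ be a matrix commuting with $M$, with $\Xi v^\iota=0$, whose eigenvalues $\xi$ satisfy $|\operatorname{Im}\xi|\le1$. There is a Lavaurs sequence $F_n=A_n\circ F$, with $A_n\to\mathrm{id}$ affine, such that $F_n^{N_n}(p)=q$ and*
$$V(z)=Q(z)+(2i/k+\Xi)z,\qquad\gamma(s)=(e^{is}/\sin s)^{1/k}v^\iota,\qquad S=\pi.$$
*The target $q$ may be replaced by $q(A_n)$, for any holomorphic germ $A\mapsto q(A)$ with $q(\mathrm{id})=q$.*

*Proof.* Both $\gamma'$ and $V(\gamma)$ equal $(i-\cot s)\gamma/k$, and $\gamma$ has the end behaviour required in (L2). Take $\varepsilon_n^k=2^{-n}$ and $N_n=\lfloor2^n\pi\rfloor$. For small $c\in\mathbb C^d$ put
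$$A_{n,c}(z)=z+\varepsilon_n^k(2i/k+\Xi)z+\varepsilon_n^{k+1}c,\qquad F_{n,c}=A_{n,c}\circ F.$$
Then (L1) holds uniformly in $c$ with limit $V+c$, and $2^J\varepsilon_n^k=s_0$ is constant.

Apply the argument leading to (4.1), uniformly in $c$. The points $b_i(c)$ are uniform limits of holomorphic functions of $c$. The points $s_i^{-1/k}b_i(c)$ lie on one trajectory $\gamma_c^\iota$ of $V+c$. It is holomorphic in $c$, satisfies $\gamma_0^\iota=\gamma$, and is $O(s^{-1/k})$ uniformly in $c$. For small $c$ it extends to $(0,\pi-s_0]$.

Likewise we get a trajectory $\gamma_c^o$ on $[\pi-s_0,\pi)$ which is $O((\pi-s)^{-1/k})$. Uniformly in $c$,
$$\varepsilon_n^{-1}\Big(F_{n,c}^{N_n-2^J}(p)-F_{n,c}^{-2^J}(q(A_{n,c}))\Big)\to\mathcal D(c):=(\gamma_c^\iota-\gamma_c^o)(\pi-s_0).\tag{5.2}$$
We have $\mathcal D(0)=0$. It suffices to show that $D\mathcal D(0)$ is invertible. The left side of (5.2) then has zeros $c_n\to0$, and we take $A_n=A_{n,c_n}$.

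Along $\gamma$ we have $DV=-(\cot s+i)(M+1/k)+2i/k+\Xi$. A fundamental matrix $\mathcal W$ of the variational equation is given by
$$\mathcal W(s)^{-1}=(\sin s)^{M+1/k}\,e^{s(iM-i/k-\Xi)}.$$
The matrix $u=\partial_c\gamma_c^\iota|_{c=0}$ satisfies $(\mathcal W^{-1}u)'=\mathcal W^{-1}$. By Cauchy's estimate $u=O(s^{-1/k})$, so $\mathcal W^{-1}u\to0$ as $s\to0$. The same argument applies to $\gamma_c^o$ at $\pi$. Therefore
$$D\mathcal D(0)=\mathcal W(\pi-s_0)\int_0^\pi\mathcal W(s)^{-1}ds.$$

Triangularize $M$ and $\Xi$ simultaneously. The eigenvalues of the integral are given by (5.1) with $a=\beta+1/k$ and $b=\beta-1/k+i\xi$, where $\beta$ and $\xi$ are eigenvalues of $M$ and $\Xi$. The arguments in the denominator are $1+\beta+i\xi/2$ and $1+1/k-i\xi/2$. Both have positive real part, so no eigenvalue vanishes. ∎

### Proof of Theorem B(2)

Let $L=(X+\sigma,\lambda Y+\tau)$. Fix $p\in\mathcal B^\iota$, and fix $l$ such that $q=(\Phi^o)^{-1}(L\Phi^\iota(p)-le_1)$ is defined. Apply Lemma 6 with $\Xi$ equal to $0$ on $v^\iota$ and to a scalar $\xi$ on the $\beta$-eigenline of $M$.

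By part (1), the resulting sequence has a limit $L'=(X+\sigma',\lambda'Y+\tau')$ with $L'\Phi^\iota(p)=\Phi^o(q)$. The trajectory $\gamma$ does not depend on $\xi$, and $\Xi$ adds $\xi$ to $\operatorname{div}V$. By Lemma 5, $\lambda'=c\,e^{\pi\xi}$ with $c\ne0$ independent of $\xi$.

Choose $\xi$ with $|\operatorname{Im}\xi|\le1$ and $\lambda'=\lambda$. Then $L'=L-le_1$. Replacing $N_n$ by $N_n+l$ gives the limit $L$. ∎

### Sharpness in Theorem B

Let $0<\operatorname{Re}\beta\le1$ and $\varepsilon=\pi/n$. Let $F_n$ be the time-one map of
$$(x^2+\varepsilon^2+\varepsilon y)\,\partial_x+(\beta+1)xy\,\partial_y.$$
Fix a large $l$ and put $N_n=n-2l$. This is a Lavaurs sequence. The trajectory $(-\varepsilon\cot\varepsilon u,0)$, for $l\le u\le n-l$, gives a passage.

Put $h(u)=\varepsilon/\sin\varepsilon u$. The variational equations along this trajectory are $(h^{-\beta-1}\delta y)'=0$ and $(h^{-2}\delta x)'=\varepsilon h^{-2}\delta y$. Hence
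$$\frac{\partial(x\circ F_n^{N_n})}{\partial y}(p_n)=h(l)^{1-\beta}\varepsilon^{\beta-1}\int_{\varepsilon l}^{\pi-\varepsilon l}(\sin s)^{1-\beta}ds\sim c\,\varepsilon^{\beta-1},$$
with $c\ne0$ by (5.1). If $\beta\ne1$, this does not converge, so there is no Lavaurs limit.

If $\beta=1$, compare with the sequence obtained by deleting the term $\varepsilon y$. It has the same passage, and the two limiting derivatives at $p$ differ by a nontrivial unipotent matrix. This is impossible for two limits of the form $(X+\sigma,\lambda Y+\tau)$. ∎

### Proof of Corollary D

We use the following standard facts [U, DS].

* The sets $\mathcal J_1$ and $\mathcal J_d$ are closed and totally invariant.
* The set $\mathcal J_d$ is lower semicontinuous in the map, and the repelling periodic points in $\mathcal J_d$ are dense in it.
* The Green function $\mathcal G$ of a homogeneous lift is pluriharmonic over the Fatou set. Hence a holomorphic map from a ball, or from $\mathbb C^d$, into the Fatou set lifts holomorphically into $\{\mathcal G=0\}$. For maps near $F$, these level sets lie in one compact subset of $\mathbb C^{d+1}\setminus\{0\}$.

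By Liouville's theorem, the nonconstant entire map $\Psi^o$ meets $\mathcal J_1(F)$. So there is $q\in\mathcal B^o\cap\mathcal J_1(F)$. Take $F_n$ from Lemma 6 with $\Xi=0$.

Suppose that, along a subsequence, a fixed ball about $p$ lies in the Fatou set of $F_n$. By the lifting property, all iterates of all these $F_n$ form one normal family on that ball. By Theorem A, a subsequence of $F_n^{N_n}$ converges near $p$ to a local biholomorphism $g$ with $g(p)=q$. The maps $F^l\circ g$ lie in the closure of this normal family. So $q$ is in the Fatou set of $F$, a contradiction. Hence $\operatorname{dist}(p,\mathcal J_1(F_n))\to0$.

If the open set $\mathcal B^o$ meets $\mathcal J_d(F)$, choose a repelling periodic point $q$ in the intersection. Let $q(A)$ be its continuation for $A\circ F$. For $A$ near the identity, a fixed neighbourhood of $q$ meets $\mathcal J_d(A\circ F)$ and is contracted to $q(A)$ by an inverse branch. So $q(A)\in\mathcal J_d(A\circ F)$. Lemma 6 gives $F_n^{N_n}(p)=q(A_n)$, whence $p\in\mathcal J_d(F_n)$.

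Since $p$ lies in the Fatou set of $F$, both discontinuity statements follow. ∎

## 6. Proof of Theorem C

Write $N=N_n$ and $m_j=\min(j,N-j)$. We include $F$ itself as the case $\varepsilon=0$, $N=\infty$. Introduce a coordinate $u$ by $x=-\varepsilon\cot\varepsilon u$, and put
$$h=\frac{\varepsilon}{\sin\varepsilon u},\qquad X=u-a\log h,\qquad Y=e^{-\varepsilon uB}h^{-A}y.$$
Then $dx/du=h^2=x^2+\varepsilon^2$ and $dh/du=xh$. For $\varepsilon=0$ we take $x=-1/u$ and $h=1/u$, so that $(X,Y)=W^\iota$.

We work where $|u-j|\le m_j/10$ and $m_j$ is large. Since $\varepsilon=\pi/N+O(N^{-2})$, within distance $2$ of such $u$ we have $|h|\asymp r\asymp1/m_j$ and $|\arg h|<\pi/4$. For some small $c>0$, it follows that $\|h^A\|=O(r^{\rho_-})$ and $\|h^{-A}\|=O(r^{c-\rho_+})$.

**Step 1: one iterate.** Suppose that $|y|=O(r^{\rho_-})$. This holds in particular when $Y$ is bounded. We claim that, after decreasing $c$,
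$$X_1=X+1+O(r^{1+c}),\qquad Y_1=Y+\varepsilon e^{-\varepsilon uB}(\sin\varepsilon u)^Ab+O(r^{1+c}).\tag{6.1}$$

By (1.4) and $\rho_-+\nu>3$, we have $x_1-x=h^2(1+(a+1)x+O(r^{1+c}))$. Taylor's formula gives $x(u+\delta)-x(u)=h^2(\delta+x\delta^2+O(r^2))$ for $|\delta|\le2$. By Rouché's theorem, $x_1=x(u_1)$ with
$$u_1=u+1+ax+O(r^{1+c}).$$
Also $\log h(u_1)-\log h(u)=x+O(r^2)$. This proves the first estimate.

Since $A$ and $B$ commute,
$$Y_1=e^{-\varepsilon uB}h^{-A}\big(I-xA-\varepsilon B+O(r^2)\big)y_1.$$
Substitute (1.4) and use $h^{-A}\varepsilon^{A+I}=\varepsilon(\sin\varepsilon u)^A$. We obtain the second estimate with an error
$$O\big(r^{c-\rho_+}(r^{2+\rho_-}+r^{2\rho_-}+r^{\rho_++1})\big),$$
which is $O(r^{1+c})$ by (1.3).

**Step 2: the whole orbit.** Fix $C_0$ and let $l$ be large. Suppose that $z_l$ satisfies $|u_l-l|\le l/10$ and $|(X_l,Y_l)-le_1|\le C_0$. We claim that its orbit $z_j$ is defined for $l\le j\le N-l$, that $u_j=j+O(\log m_j)$, and that
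$$\begin{aligned}X_j&=X_l+j-l+O(l^{-c}),\\ Y_j&=Y_l+\sum_{i=l}^{j-1}\varepsilon e^{-\varepsilon u_iB}(\sin\varepsilon u_i)^Ab+O(l^{-c}).\end{aligned}\tag{6.2}$$

In our region each summand is $O(|\varepsilon|)$, so the sum is bounded by a fixed constant $C_1$. Assume inductively that $|u_i-i|\le m_i/10$ and $|Y_i|\le C_0+C_1+1$ for $i<j$. Summing (6.1) gives (6.2), because $\sum m_i^{-1-c}=O(l^{-c})$. Then $u_j=X_j+a\log h(u_j)=j+O(\log m_j)$. For large $l$, both inductive bounds follow at $j$.

**Step 3: Fatou coordinates.** Let $\varepsilon=0$. On compact subsets of $\mathcal B^\iota$ we have $lF^l(z)\to-e_1$ uniformly, by §3. Choose a Hermitian norm with $\operatorname{Re}\langle Ay,y\rangle\ge(\rho_-+2c')|y|^2$ for some $c'>0$. By (1.4), for large $l$,
$$|y_{l+1}|\le\Big(1-\frac{\rho_-+c'}l\Big)|y_l|+O(l^{-\rho_+-1}).$$
So $y_l=O(l^{-\rho_-})$, and (6.1) applies. Hence the limit $\Phi^\iota$ exists locally uniformly and satisfies $\Phi^\iota\circ F=\Phi^\iota+e_1$.

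Let $\psi_l^\iota=(W^\iota)^{-1}(\,\cdot+le_1)$, using the branch with $|u-l|\le l/10$. It is defined on any given ball for large $l$. By Step 2 it then takes values in $\mathcal B^\iota$, and $\Phi^\iota\psi_l^\iota\to\mathrm{id}$ after subtracting $le_1$. That is,
$$\Phi^\iota\circ\psi_l^\iota-le_1\to\mathrm{id}\quad\text{locally uniformly on }\mathbb C^d.\tag{6.3}$$
This gives the required property of the image. It also gives injectivity: for large $l$, the $l$-th iterates of any two given points lie in $\psi_l^\iota(K)$ for a fixed ball $K$, and $\Phi^\iota\psi_l^\iota$ is injective on $K$.

After the change $x\mapsto-x$, the map $F^{-1}$ has the form (1.4) on $|y|\le|x|/2$, with $\varepsilon=0$ and $-a$ in place of $a$. So $\Phi^o$ is also a Fatou coordinate. The maps $\psi_l^o=(W^o)^{-1}(\,\cdot-le_1)$ satisfy
$$\Phi^o\circ\psi_l^o+le_1\to\mathrm{id}.\tag{6.4}$$

**Step 4: the limit.** Fix a compact $K\subset\mathcal B^\iota$ and a large $l$. For $z\in K$, the coordinates $(X,Y)$ of $F_n^l(z)$ tend to $W^\iota(F^lz)$ as $n\to\infty$. So Step 2 applies, with $C_0$ independent of $l$.

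At time $N-l$ we have $u-\pi/\varepsilon=-l+O(\log l)$. There $(X-\pi/\varepsilon,\,e^{\pi B}Y)=W^o+o(1)$ as $n\to\infty$. The sum in (6.2) is a Riemann sum with bounded integrand, and it tends to $\int_0^\pi e^{-sB}(\sin s)^Ab\,ds$. Therefore
$$F_n^{N-l}(z)=\psi_l^o\big(L\Phi^\iota(z)+e_{l,n}(z)\big),\qquad\lim_{l\to\infty}\limsup_{n\to\infty}\sup_K|e_{l,n}|=0.$$
By (6.4), this point equals $(\Phi^o)^{-1}(L\Phi^\iota(z)-le_1+e'_{l,n}(z))$, where $e'_{l,n}$ has the same property.

Fix $l_0$ such that $\Phi^o(\mathcal B^o)$ contains a neighbourhood of $L\Phi^\iota(K)-l_0e_1$. Apply $F_n^{l-l_0}$, let $n\to\infty$, and then let $l\to\infty$. This gives (1.2) with $l_0$ in place of $l$. ∎
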